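\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ds}{\,{\rm d}\sigma}

\begin{document}

\title[The vorticity maximum and Rossby-Haurwitz waves]{The vorticity maximum and the stability\\ of degree 2 Rossby-Haurwitz waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantin and Germain on the stability of Rossby-Haurwitz waves of degree 2 on a rotating sphere. Among the states allowed by the conservation of energy, enstrophy and angular momentum, the zonal flow has the highest vorticity peak, and the amount by which any other state falls short is a sum of two squares. Since vorticity is transported, the peak cannot be lost, and stability follows. No higher moments of the vorticity are computed, and the vorticity of the perturbation need not be bounded. The maximum also leads to a brief proof of the orbital stability of all waves of degree 2.
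\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler's equation and Rossby-Haurwitz waves}

Consider an ideal fluid on the unit sphere, which rotates at speed $\omega\in\mathbb R$ about the $x_3$-axis. In terms of longitude and latitude, points are written $x=(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\sin\theta)$. The stream function $\psi$ and the absolute vorticity $\zeta$ obey
\begin{equation}\label{E}
\partial_t\zeta+\{\psi,\zeta\}=0,\qquad \zeta=\Delta\psi+2\omega x_3,\qquad
\{f,g\}=\frac{\partial_\varphi f\,\partial_\theta g-\partial_\theta f\,\partial_\varphi g}{\cos\theta}.
\tag{$\mathcal E_\omega$}
\end{equation}
Smooth data give global smooth solutions, see Taylor \cite{T}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Sp,{\rm d}\sigma)$. Stream functions are real with zero mean, and we use the norm $\|\psi\|_{H^2}=\|\Delta\psi\|$. The eigenspace of $-\Delta$ for the eigenvalue $\lambda_j=j(j+1)$ is $\E_j$, the projector onto it is $\PP_j$, and $R_\tau f(\varphi,\theta)=f(\varphi+\tau,\theta)$.

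Two families of exact solutions are relevant here.
\begin{itemize}
\item \emph{Zonal flows} are independent of $\varphi$, and are stationary.
\item \emph{Rossby-Haurwitz waves of degree $j$} are given by
\begin{equation}\label{RH}
\psi(t)=\alpha x_3+\beta R_{ct}Y,\qquad Y\in\E_j,\qquad c=\omega+(\alpha-\omega)\Big(1-\frac2{\lambda_j}\Big).
\end{equation}
\end{itemize}
Degree 2 is the borderline case for Arnold's stability criterion on the sphere \cite{CG}. Energy and enstrophy keep a perturbed wave near $\E_1+\E_2$, but do not prevent it from drifting along a sphere in the five-dimensional space $\E_2$. The difficulty is to rule out this drift.

\subsection{Main result and organization of the article}

Our purpose is to give a simple proof of the following result of Constantin and Germain \cite[Theorems 3 and 7]{CG}.

\begin{theorem}\label{short}
In $H^2(\Sp)$, and in the sense of Lyapunov:
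\begin{itemize}
\item[(i)] zonal Rossby-Haurwitz flows of degree 2 with $\alpha\ne\omega$ are stable;
\item[(ii)] non-zonal Rossby-Haurwitz waves of degree $j\ge2$ are unstable;
\item[(iii)] the space $\E_1+\E_2$ is stable.
\end{itemize}
\end{theorem}

The precise statement is Theorem \ref{main} in Section \ref{S3}. It dispenses with the assumption of bounded vorticity made in \cite{CG}. The conditions $\alpha\neq\omega$ and $j\ge 2$ are absent from the statement in the preprint of \cite{CG}, but the assertions are false without them, as was observed in \cite{CWZ,DM}. We treat these two exceptional cases as well.

Section \ref{S2} derives the conservation laws, and Section \ref{S3} contains the proof. Section \ref{S4} is not needed for the main result: it gives short proofs of two later refinements. The facts on spherical harmonics that we use are proved in the Appendix.

\subsection{Comparison with earlier proofs}

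Wirosoetisno and Shepherd \cite{WS} proposed, on the torus, to control the drift inside an eigenspace by higher moments of the vorticity. Rigorous stability theorems in that setting are due to Wang-Zuo \cite{WZ} and Elgindi \cite{El}. On the sphere we know of three proofs of (i).
\begin{itemize}
\item Constantin and Germain \cite{CG} expand the moments of orders 2 to 5 with the help of a table of integrals of products of spherical harmonics, and reach a contradiction by asymptotic matching.
\item Cao, Wang and Zuo \cite{CWZ} prove the orbital stability of all waves of degree 2, in every $L^p$ norm of the vorticity with $1<p<\infty$. They combine a variational problem on rearrangements with a compactness argument and extensive algebraic computations.
\item Delgadino and Melzi \cite{DM} give a shorter, quantitative proof of orbital stability in $L^2$. They express several moments in terms of the coefficients in $\E_2$, and study the resulting map by means of inverse function lemmas, one of which deals with a degenerate Jacobian.
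\end{itemize}
We replace this finite-dimensional analysis by the one-line identity \eqref{key}, which is the Cauchy-Schwarz inequality for the reproducing kernel of $\E_2$, written with its remainder. The identity is global, so the proof needs no smallness assumption, compactness, or continuity in time.

The reduction (iii) and the examples of instability are not new: they follow \cite{CG,DM}, and the reduction goes back to Arnold's energy-enstrophy argument. The device of applying a Lipschitz Casimir to the projected vorticity comes from \cite{El}. If we recall correctly, the supremum is already used in \cite{WZ} to tell apart equidistributed eigenfunctions on the square torus.

\section{Structure of the vorticity equation}\label{S2}

\subsection{Symmetries and travelling waves}

Equation $(\mathcal E_0)$ is invariant under $\mathbb{SO}(3)$. Since $\Delta x_3=-2x_3$ and $\{x_3,f\}=-\partial_\varphi f$, a function $\psi^0$ solves $(\mathcal E_0)$ if and only if
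\begin{equation}\label{frame}
\psi(t)=\omega x_3+R_{\omega t}\psi^0(t)
\end{equation}
solves \eqref{E}, and then $\zeta(t)=R_{\omega t}\Delta\psi^0(t)$. For the function \eqref{RH}, the same two identities give
$$
\partial_t\zeta+\{\psi,\zeta\}=\big[-\lambda_jc+\lambda_j\alpha+2(\omega-\alpha)\big]\,\beta\,\partial_\varphi R_{ct}Y=0 .
$$

\subsection{Conservation laws}

\begin{proposition}\label{cons}
Along a smooth solution of \eqref{E}:
\begin{itemize}
\item[(a)] $\int_{\Sp}F(\zeta)\ds$ is constant, for every continuous $F$ of at most quadratic growth;
\item[(b)] $\PP_1\psi(t)=R_{\omega t}\PP_1\psi(0)$;
\item[(c)] $\sum_{j\ge2}\|\PP_j\zeta\|^2$ and $\sum_{j\ge2}\lambda_j^{-1}\|\PP_j\zeta\|^2$ are constant.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{frame} we may take $\omega=0$. The vorticity is carried by an area-preserving flow, which gives (a). For any test function $\chi$ we have $\langle\partial_t\zeta,\chi\rangle=\langle\zeta,\{\psi,\chi\}\rangle$. For $\chi=x_3$ the right side is $\langle\Delta\psi,\partial_\varphi\psi\rangle$, which vanishes because $\partial_\varphi$ is skew-adjoint and commutes with $\Delta$. By rotation invariance the same holds for $x_1$ and $x_2$, whence (b). The choice $\chi=\psi$ shows that $-\langle\zeta,\psi\rangle=\sum_{j\ge1}\lambda_j^{-1}\|\PP_j\zeta\|^2$ is constant. So is $\|\zeta\|^2$, by (a). Removing the terms $j=1$, which are constant by (b), we get (c).
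\end{proof}

\section{Stability of degree 2 Rossby-Haurwitz waves}\label{S3}

For $p\in\Sp$, let
$$
Z_p(x)=\frac\kappa2\big(3(p\cdot x)^2-1\big),\qquad \kappa=\sqrt{\frac5{4\pi}},
$$
be the element of $\E_2$ of norm one which is symmetric about the axis $p$ and positive at $p$. Thus $Z_{\pm e_3}$ is the usual zonal harmonic $Y_2^0$. We shall use two classical facts (see the Appendix):
\begin{equation}\label{Z}
Y(p)=\kappa\langle Y,Z_p\rangle\quad\text{for }Y\in\E_2,\qquad
\|Z_p-Z_q\|^2=3\big(1-(p\cdot q)^2\big)\le3|p-q|^2 .
\end{equation}

\begin{theorem}\label{main}
Let $\psi_*=\alpha x_3+\beta Y_*$, where $\alpha\in\mathbb R$, $\beta\ne0$, $Y_*\in\E_j$ and $\|Y_*\|=1$. For a solution $\psi$ of \eqref{E}, set $\varepsilon=\|\psi(0)-\psi_*\|_{H^2}$.

(i) (Zonal flows of degree 2) Let $Y_*=Y_2^0$. If $\alpha\ne\omega$, every solution satisfies
$$
\sup_t\|\psi(t)-\psi_*\|_{H^2}\le 5\varepsilon+C\varepsilon^{1/3},
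$$
where $C$ depends only on $|\alpha-\omega|$ and $|\beta|$. If $\alpha=\omega$, the same bound holds for the distance from $\psi(t)$ to $\{\alpha x_3+\beta Z_p:\ p\in\Sp\}$, but $\psi_*$ itself is unstable.

(ii) (Non-zonal waves) Let $j\ge2$, let $Y_*$ be non-zonal, and let $\psi_*(t)$ be the wave \eqref{RH} with data $\psi_*$. There are $\eta>0$ and smooth solutions $\psi^k$ with $\psi^k(0)\to\psi_*$ in $H^2$ such that
$$
\sup_{t>0}\|\psi^k(t)-\psi_*(t)\|\ge\eta\qquad\text{for all }k .
$$

(iii) (The space $\E_1+\E_2$) The $H^2$-distance from a solution to $\E_1+\E_2$ never exceeds $\sqrt2$ times its initial value. Moreover, if $j=2$, then
$$
\psi(t)=\alpha x_3+R_{\omega t}\ell+\beta(t)Y(t)+\tilde\psi(t),
$$
where $\ell\in\E_1$ is independent of time, $Y(t)\in\E_2$, $\|Y(t)\|=1$, $\PP_1\tilde\psi=\PP_2\tilde\psi=0$, and
\begin{equation}\label{red}
\|\ell\|_{H^2}+6|\beta(t)-\beta|+\|\tilde\psi(t)\|_{H^2}\le5\varepsilon .
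\end{equation}
\end{theorem}

\begin{remark}
Waves of degree 1 are stable: by Proposition \ref{cons}(b),(c), the $H^2$-distance between such a wave and any other solution is constant in time.
\end{remark}

\begin{remark}
The estimates use nothing about $\psi$ except Proposition \ref{cons}. They therefore hold for weak solutions $\psi\in L^\infty_tH^2$ too. Indeed, the proofs of (b) and (c) remain valid since $\nabla\psi\in L^\infty_tL^4$. Part (a) follows from the theorem of DiPerna and Lions \cite{DL} that an $L^\infty_tL^2$ solution of a transport equation, with divergence-free velocity in $L^\infty_tH^1$, is renormalized and belongs to $C_tL^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (iii), which is used in (i).

\medskip\noindent
$(iii)$ Let $\tilde\psi=\sum_{i\ge3}\PP_i\psi$. By Proposition \ref{cons}(c), the sum
$$
\sum_{i\ge2}\Big(1-\frac6{\lambda_i}\Big)\|\PP_i\zeta\|^2
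$$
is constant. Its weights vanish for $i=2$ and lie in $[\frac12,1]$ for $i\ge3$. Hence $\|\tilde\psi(t)\|_{H^2}\le\sqrt2\,\|\tilde\psi(0)\|_{H^2}$, which is the first assertion.

Now let $j=2$, so that $\|\tilde\psi(t)\|_{H^2}\le\sqrt2\,\varepsilon$. Put $\ell=\PP_1\psi(0)-\alpha x_3$. Then $\|\ell\|_{H^2}\le\varepsilon$, and $\PP_1\psi(t)=\alpha x_3+R_{\omega t}\ell$ by Proposition \ref{cons}(b). Write $\PP_2\psi(t)=\beta(t)Y(t)$ with $\|Y(t)\|=1$ and $\beta(t)\beta\ge0$. The conserved number $\|\psi-\PP_1\psi\|_{H^2}$ is within $\varepsilon$ of $6|\beta|$, and within $\sqrt2\,\varepsilon$ of $6|\beta(t)|$. Thus $6|\beta(t)-\beta|\le(1+\sqrt2)\varepsilon$, and \eqref{red} follows.

\medskip\noindent
$(i)$ Set $a=2|\alpha-\omega|$, $b=6|\beta|$ and $s=-\operatorname{sgn}\beta$, and choose a pole $n=\pm e_3$ such that $2s(\omega-\alpha)x_3=a\,n\cdot x$. Fix a time $t$, write $Y=Y(t)$, and define
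$$
f=a\,n\cdot x+bZ_n,\qquad g=a\,n\cdot x+bY,\qquad M=f(n)=a+b\kappa .
$$
The definition of $\varepsilon$ and \eqref{red} give
\begin{equation}\label{close}
\|s\zeta(0)-f\|=\varepsilon,\qquad\|s\zeta(t)-g\|\le5\varepsilon .
\end{equation}
By \eqref{Z}, $g(p)=a\,n\cdot p+b\kappa\langle Y,Z_p\rangle$ for every $p\in\Sp$. As $n$, $p$, $Y$ and $Z_p$ all have norm one, this reads
\begin{equation}\label{key}
\boxed{\;M-g(p)=\frac a2\,|p-n|^2+\frac{b\kappa}2\,\|Y-Z_p\|^2 .\;}
\end{equation}
Let $p$ be a point where $g$ attains its maximum $m$, and put $h=M-m$. We have $h\ge0$ by \eqref{key}, and $h\le M$ because $g$ has zero mean. It suffices to show that $h$ is small.

The function $r\mapsto(r-m)_+$ is $1$-Lipschitz, and $(g-m)_+=0$. By \eqref{close} and Proposition \ref{cons}(a),
$$
\|(f-m)_+\|\le\varepsilon+\|(s\zeta(0)-m)_+\|=\varepsilon+\|(s\zeta(t)-m)_+\|\le6\varepsilon .
$$
On the other hand, \eqref{key} with $Z_n$ in place of $Y$, together with \eqref{Z}, gives $M-f(x)\le\frac32M|x-n|^2$. So $f-m\ge h/2$ on the cap $|x-n|^2\le h/(3M)$, whose area is $\pi h/(3M)$. Therefore
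$$
\frac{h^2}4\cdot\frac{\pi h}{3M}\le36\,\varepsilon^2,\qquad\text{so that}\qquad h\le6M^{1/3}\varepsilon^{2/3}.
$$
Now \eqref{key} yields $\|Y-Z_p\|\le C\varepsilon^{1/3}$, and hence, by \eqref{red},
$$
\|\psi(t)-\alpha x_3-\beta Z_p\|_{H^2}\le5\varepsilon+C\varepsilon^{1/3}.
$$
If $\alpha\ne\omega$, then $a>0$, and \eqref{key} also yields $\|Z_p-Z_n\|\le\sqrt3\,|p-n|\le C\varepsilon^{1/3}$. We may then replace $Z_p$ by $Z_n=Y_2^0$. This proves both estimates.

For the instability when $\alpha=\omega$, let $\delta>0$. By \eqref{RH} and rotation invariance, $\delta x_1+\beta Z_{q(t)}$ solves $(\mathcal E_0)$, where $q(t)$ starts at $e_3$ and turns about the $x_1$-axis at angular speed $2\delta/3$. Through \eqref{frame} we get a solution of \eqref{E} with data $\psi_*+\delta x_1$. At time $3\pi/(4\delta)$ its component in $\E_2$ is $\beta Z_{q'}$ with $q'$ on the equator. By \eqref{Z}, its $L^2$-distance to $\psi_*$ is then at least $\sqrt3\,|\beta|$, however small $\delta$ is.

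\medskip\noindent
$(ii)$ Let $\psi^k$ be the wave \eqref{RH} with data $\psi_*+x_3/k$. Since $\lambda_j\ne2$, its speed $c_k$ differs from the speed $c$ of $\psi_*(t)$. Projecting on $\E_j$, we obtain
$$
\sup_{t>0}\|\psi^k(t)-\psi_*(t)\|\ge|\beta|\sup_{t>0}\|R_{(c_k-c)t}Y_*-Y_*\|=|\beta|\max_\tau\|R_\tau Y_*-Y_*\|=:\eta ,
$$
and $\eta>0$ because $Y_*$ is not zonal.
\end{proof}

\section{Two refinements}\label{S4}

The proof of the main result is complete. At the price of computing two moments, we now recover two later results. Every element of $\E_2$ has the form $Q(x)=x\cdot Ax$ with $A$ symmetric and traceless. Put
$$
T=\operatorname{tr}A^2,\qquad d=\det A,\qquad u=A_{33},\qquad v=(A^2)_{33},
$$
so that $\det(\lambda-A)=\lambda^3-\frac T2\lambda-d$. With a bar denoting the mean over $\Sp$, we have for $\gamma\in\mathbb R$ (see the Appendix)
\begin{equation}\label{mom}
\begin{gathered}
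\overline{Q^2}=\tfrac2{15}T,\qquad \overline{(\gamma x_3+Q)^3}=\tfrac25\big(\gamma^2u+\tfrac47d\big),\\
\overline{(\gamma x_3+Q)^4}=\tfrac15\gamma^4+\tfrac4{35}\gamma^2(T+4v)+\tfrac4{105}T^2 .
\end{gathered}
\end{equation}

\subsection{The exponent $1/2$}

The following rate is that of \cite[Theorem 1.1]{DM}. It holds because the zonal flow maximizes the third moment as well as the peak.

\begin{proposition}
If $\alpha\ne\omega$, then $\varepsilon^{1/3}$ can be replaced by $\varepsilon^{1/2}$ in Theorem \ref{main}(i).
\end{proposition}

\begin{proof}
We keep the notation of the proof of (i). By \eqref{Z}, $|f|$ and $|g|$ are at most $M$. Apply Proposition \ref{cons}(a) to a Lipschitz function equal to $r^3$ on $[-M,M]$. With \eqref{close}, this gives $|\int(f^3-g^3)\ds|\le C\varepsilon$. Terms odd in $x$ integrate to zero, and $x_3^2=\frac13+\frac2{3\kappa}Z_n$, so
$$
\int_{\Sp}(f^3-g^3)\ds=\frac{a^2b}\kappa\,\|Y-Z_n\|^2+b^3\int_{\Sp}(Z_n^3-Y^3)\ds .
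$$
The last integral is nonnegative. Indeed, by \eqref{mom} with $\gamma=0$, the matrices of $Y$ and $Z_n$ have the same $T$, and we need only compare their determinants. The discriminant of $\det(\lambda-A)$ is nonnegative, that is, $54d^2\le T^3$. The matrix $\frac\kappa2\operatorname{diag}(-1,-1,2)$ of $Z_n$ attains equality, with $d>0$. We conclude that $\|Y-Z_n\|^2\le C\varepsilon$, and \eqref{red} finishes the proof.
\end{proof}

\subsection{Orbital stability}

The next statement was conjectured in \cite[Remark 1]{CG} and first proved in \cite{CWZ}. We do not pursue the $L^p$ version of \cite{CWZ} or the rates of \cite{DM}.

\begin{theorem}
Let $\psi_*$ and $\varepsilon$ be as in Theorem \ref{main}, with $j=2$. Let $G$ be the group of rotations about the polar axis if $\alpha\ne\omega$, and $G=\mathbb{SO}(3)$ if $\alpha=\omega$. Then, uniformly over smooth solutions,
$$
\sup_t\,\min_{\rho\in G}\|\psi(t)-\alpha x_3-\beta\,Y_*\circ\rho\|_{H^2}\to0\qquad\text{as }\varepsilon\to0 .
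$$
\end{theorem}

\begin{proof}
Let $\gamma=2(\omega-\alpha)$, and let $\zeta_*$ be the absolute vorticity of $\psi_*$. Let $K$ be the set of functions $g=\gamma x_3+Q$, with $Q\in\E_2$, which have the same distribution as $\zeta_*$. Take solutions with $\varepsilon_k\to0$ and arbitrary times $t_k$. By \eqref{red}, a subsequence of $\zeta_k(t_k)$ converges in $L^2$ to an element of $\gamma x_3+\E_2$. This limit lies in $K$, by Proposition \ref{cons}(a) for Lipschitz $F$. Thus $\sup_t\operatorname{dist}(\zeta(t),K)\to0$ as $\varepsilon\to0$. Distinct $G$-orbits are disjoint compact sets and $\zeta$ is continuous in time, so it suffices to show that $K$ consists of finitely many orbits.

By \eqref{mom}, the quantities $T$, $\gamma^2u+\frac47d$ and $\gamma^2v$ are constant on $K$. So is $m=\max g$. If $\gamma=0$, then $T$ and $d$ fix the spectrum of $A$, and $K$ is a single orbit.

Let $\gamma\ne0$. The upper left $2\times2$ block $B$ of $A$ has trace $-u$ and determinant $v-\frac T2$. The quadratic form
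$$
q_\lambda(x,y)=my^2-\gamma x_3y-x\cdot Ax+\lambda(|x|^2-y^2),\qquad(x,y)\in\mathbb R^3\times\mathbb R,
$$
therefore has determinant
$$
D(\lambda)=(m-\lambda)\big(\lambda^3-\tfrac T2\lambda-d\big)-\tfrac{\gamma^2}4\big(\lambda^2+u\lambda+v-\tfrac T2\big)=P(\lambda)+d\,\big(\tfrac87\lambda-m\big),
$$
where $P(\lambda)=-\lambda^4+\cdots$ is the same polynomial for all $g\in K$.

Let $g(p)=m$, and let $\mu$ be the Lagrange multiplier, so that $\gamma e_3+2Ap=2\mu p$. Then $q_\lambda(p,1)=0$ for all $\lambda$, and $\nabla_xq_\mu(p,1)=0$. By Euler's identity, $(p,1)$ lies in the kernel of $q_\mu$. In a basis starting with $(p,1)$, the matrix of $q_\lambda$ thus has first entry zero, and its first row and column are divisible by $\lambda-\mu$. Hence $D(\mu)=D'(\mu)=0$, which means
$$
d=-\tfrac78P'(\mu),\qquad P(\mu)-\big(\mu-\tfrac78m\big)P'(\mu)=0 .
$$
The second equation is a quartic in $\mu$ with leading coefficient $3$. So $d$, and with it $u$, takes at most four values on $K$.

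Finally, fix $T,d,u,v$. The eigenvalues $b_1\le b_2$ of $B$ are then known, and after a rotation in $G$ we have $B=\operatorname{diag}(b_1,b_2)$. The entries $w_i=A_{i3}$, $i=1,2$, satisfy
$$
w_1^2+w_2^2=v-u^2,\qquad b_2w_1^2+b_1w_2^2=ub_1b_2-d .
$$
If $b_1\ne b_2$, these equations determine $w_1$ and $w_2$ up to signs. If $b_1=b_2$, a further rotation makes $w_2=0$, and $w_1$ is determined up to sign. In both cases there are finitely many orbits.
\end{proof}

\section*{Appendix: Spherical harmonics of degree 2}

\emph{Proof of \eqref{Z}.} The variable $p\cdot x$ is uniformly distributed on $[-1,1]$. Hence the cap $|x-p|\le r$ has area $\pi r^2$ for $r\le2$, and
$$
\|Z_p\|^2=\frac{\pi\kappa^2}2\int_{-1}^1(3z^2-1)^2\,{\rm d}z=1 .
$$
Averaging $Y\in\E_2$ over the rotations about $p$ changes neither $Y(p)$ nor $\langle Y,Z_p\rangle$. The average is a traceless quadratic form symmetric about $p$, hence a multiple of $Z_p$. For such multiples the first identity holds, since $Z_p(p)=\kappa$. Taking $Y=Z_q$ gives $\langle Z_p,Z_q\rangle=\frac12(3(p\cdot q)^2-1)$, which is the second identity. Lastly, $1-(p\cdot q)^2\le2(1-p\cdot q)=|p-q|^2$.

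\medskip
\emph{Proof of \eqref{mom}, used only in Section \ref{S4}.} Let $X$ be a standard Gaussian vector in $\mathbb R^3$, with expectation $\mathbf E$. A homogeneous polynomial $H$ of degree $2k$ satisfies $\mathbf EH(X)=(2k+1)!!\,\overline H$. Since $\det(I-2\tau A)=1-2T\tau^2-8d\tau^3$, we have for small $\tau$
\begin{align*}
\mathbf E\,{\rm e}^{\tau Q(X)}&=\det(I-2\tau A)^{-1/2}=1+T\tau^2+4d\tau^3+\tfrac32T^2\tau^4+\cdots,\\
\mathbf E\,X_3^2{\rm e}^{\tau Q(X)}&=\big((I-2\tau A)^{-1}\big)_{33}\,\mathbf E\,{\rm e}^{\tau Q(X)}=1+2u\tau+(T+4v)\tau^2+\cdots .
\end{align*}
Comparing coefficients gives
$$
\overline{Q^2}=\tfrac2{15}T,\quad\overline{Q^3}=\tfrac8{35}d,\quad\overline{Q^4}=\tfrac4{105}T^2,\quad
\overline{x_3^2Q}=\tfrac2{15}u,\quad\overline{x_3^2Q^2}=\tfrac2{105}(T+4v).
$$
Since $\overline{x_3^4}=\frac15$ and odd polynomials have zero mean, \eqref{mom} follows from the binomial formula.

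\end{document}
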